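\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mythe}{Theorem}[section]
\newtheorem{lem}[mythe]{Lemma}
\newtheorem{cor}[mythe]{Corollary}
\newtheorem{pro}[mythe]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Unitary Correlations and Connes' Embedding Problem]{Unitary Correlations and Connes' Embedding Problem: A Direct Proof}
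\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris and Paulsen proved that a positive answer to Connes' embedding problem is equivalent to the equality of the approximate and commuting unitary correlation sets, and also to the equality of two cross norms on $M_n \otimes M_n$ for every $n$. We give a short proof of both directions. Beyond basic facts about operator algebras, it uses only Tomita's theorem. In particular, it needs none of the reformulations of the embedding problem due to Kirchberg and Ozawa.
\end{abstract}

\maketitle

\section*{Introduction}

Connes \cite{connes} asked whether every tracial von Neumann algebra with separable predual has a trace-preserving embedding into $\cR^{\omega}$, the ultrapower of the hyperfinite $II_1$ factor. Kirchberg \cite{kirchberg} turned this into a question about tensor products of $C^*$-algebras, and his work led to the equivalence with Tsirelson's problem on quantum correlations \cite{fritz,junge,ozawa}. Harris \cite{harris} found a version in which each party holds one unitary matrix of operators. Harris and Paulsen \cite[Theorem 4.6]{HP} then showed that it is enough to compare two smaller sets $B_{qa}(n,n)$ and $B_{qc}(n,n)$, which are the unit balls of cross norms on $M_n \otimes M_n$.

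Each direction of their theorem rests on a chain of earlier results. The passage from embeddings to correlations is \cite[Theorem 6.12]{harris}. It uses a lifting property of operator systems, the nuclearity theory of \cite{quotients}, and Kirchberg's tensor product theorem, which in turn uses the theory of QWEP and the continuous decomposition of type $III$ algebras. The converse retracts onto free group $C^*$-algebras and quotes an embedding criterion from \cite{ozawa}. Behind that criterion is Kirchberg's theorem on second moments of unitaries, which is proved by constructing a Jordan homomorphism and splitting it into a homomorphism and an anti-homomorphism (see \cite[Section 2]{musat}). The embedding problem is now known to have a negative answer \cite{JNVWY} (see also \cite{ALT}), so the theorem shows that $B_{qa}(n,n) \neq B_{qc}(n,n)$ for some $n$. We make no use of the negative answer.

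Our main result, Theorem \ref{main}, is the full theorem of Harris and Paulsen, with a proof that replaces both chains by direct computations. In one direction, we write down a tracial vector in $L^2(\bR,\cH)$ and use it to approximate any commuting correlation by correlations in tracial algebras. An embedding into $\cR^{\omega}$ then supplies matrices. In the other direction, we apply the hypothesis to the unitaries $\frac{1}{\sqrt2}\left(\begin{smallmatrix} 1 & w \\ v & -vw \end{smallmatrix}\right)$. These record the multiplication of the algebra, so the map that we obtain is multiplicative at once.

The closest earlier work on the first step is by Lin \cite[Theorem 3.2]{lin}, who proved tracial approximation for probabilistic correlations using Haagerup's reduction theorem \cite{HJX}, and by Marrakchi and de la Salle \cite{MdlS}, who treated almost synchronous correlations using Haagerup's $L^p$-spaces and a finite corner of the continuous core. Our algebra also lies in a corner of the core. However, we need neither the canonical trace of the core nor $L^p$-spaces nor the reduction theorem, because the trace property can be checked by the argument used for synchronous correlations in \cite[Theorem 5.5]{PSSTW}. Frei \cite{frei} had already avoided Kirchberg's theorems for synchronous correlations, where a trace is present from the start. In the second step, the rounding is a form of Connes' spectral projection trick \cite[Lemma 1.2.6]{connes} (compare \cite{vidick}), the isometry into $\cR^{\omega}$ follows Kirchberg \cite[Proposition 4.6]{kirchberg}, and the $2 \times 2$ test for products appears in work of Ricard and Roydor \cite[Lemma 2.6]{RR} on almost completely isometric maps. We prove everything that we use from these arguments.

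Section \S1 fixes the definitions and states Tomita's theorem. Section \S2 passes from embeddings to correlations. Section \S3 proves the converse and the main theorem.

\section{Preliminaries}

Inner products are linear in the first variable, and $n,m \geq 2$. A \textbf{tracial von Neumann algebra} is one equipped with a faithful normal tracial state. We fix a free ultrafilter $\omega$ on $\bN$, and write $\tau$ for the trace of $\cR$ and of $\cR^{\omega}$. On $M_d$ we use the unnormalized trace $\Tr$ and the norm $\|x\|_2=\Tr(x^*x)^{1/2}$.

For an $n \times n$ matrix $U$ over a unital $C^*$-algebra, $\fB_n(U)$ denotes the indexed family consisting of $1$, the entries $U_{ij}$, and their adjoints $U_{ij}^*$. A \textbf{commuting model} consists of a unit vector $\psi$ in a Hilbert space $\cH$ and unitaries $U \in M_n(\cB(\cH))$, $V \in M_m(\cB(\cH))$ such that $\fB_n(U)$ commutes with $\fB_m(V)$. Its \textbf{correlation} is the array
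$$(\la xy\psi,\psi \ra)_{x \in \fB_n(U),\, y \in \fB_m(V)}.$$
These arrays form the set $UC_{qc}(n,m)$. The subset $UC_q(n,m)$ comes from the models in which $\cH=\cH_A \otimes \cH_B$ is finite-dimensional, the entries of $U$ act on $\cH_A$, and the entries of $V$ act on $\cH_B$. Direct sums of models show that both sets are convex.

Let $\cU_{nc}(n)$ be the universal $C^*$-algebra generated by the entries of an $n \times n$ unitary $u$ \cite{brown}, and let $\cV_n=\spn \fB_n(u)$. Write $v$ for the corresponding unitary over $\cU_{nc}(m)$. The set $UC_{qa}(n,m)$ consists of the arrays $(s(x \otimes y))_{x \in \fB_n(u),\, y \in \fB_m(v)}$, where $s$ is a state on
$$\cV_n \otimes_{\min} \cV_m \subseteq \cU_{nc}(n) \otimes_{\min} \cU_{nc}(m).$$
The next two lemmas are known; we include the proofs for completeness.

\begin{lem}
\label{matrixform}
The set $UC_q(n,m)$ is unchanged if $U$ and $V$ are only required to be contractions. It consists of the arrays
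$$(\Tr(ahb^*h^*))_{a \in \fB_n(A),\, b \in \fB_m(B)},$$
where $d \in \bN$, $A \in M_n(M_d)$ and $B \in M_m(M_d)$ are contractions, and $h \in M_d$ has $\|h\|_2=1$. One may take $h=\diag(\lambda_1,\dots,\lambda_d)$ with $\lambda_1 \geq \dots \geq \lambda_d \geq 0$.
\end{lem}

\begin{proof}
A contraction $U$ has the Halmos dilation
$$\begin{pmatrix} U & (1-UU^*)^{1/2} \\ (1-U^*U)^{1/2} & -U^* \end{pmatrix}.$$
This is a unitary in $M_n(\cB(\cH_A \oplus \cH_A))$ whose entries compress to those of $U$. Dilating $V$ as well and keeping $\psi$ proves the first claim. By the Schmidt decomposition and compression, we may then take $\cH_A=\cH_B=\bC^d$ and $\psi=\sum_r \lambda_r e_r \otimes e_r$. Under the identification $e_r \otimes e_s \mapsto E_{rs}$ of $\bC^d \otimes \bC^d$ with $M_d$, the operator $a \otimes \overline{b}$ sends any $h$ to $ahb^*$. Entrywise conjugation preserves adjoints and the norms of block matrices, so the other claims follow.
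\end{proof}

\begin{lem}
\label{closure}
$\overline{UC_q(n,m)}=UC_{qa}(n,m) \subseteq UC_{qc}(n,m)$.
\end{lem}

\begin{proof}
A state on $\cV_n \otimes_{\min} \cV_m$ extends to $\cU_{nc}(n) \otimes_{\min} \cU_{nc}(m)$, and the GNS construction gives a commuting model. The set $UC_{qa}(n,m)$ is compact, and it contains $UC_q(n,m)$ by universality. For the remaining inclusion, represent the two algebras faithfully on $\cH_A$ and $\cH_B$. By the Hahn--Banach theorem, every state is a weak$^*$ limit of convex combinations of states given by unit vectors in the algebraic tensor product of these spaces. Such a vector lies in a tensor product of finite-dimensional subspaces. After compressing to them, Lemma \ref{matrixform} puts its correlation in the convex set $UC_q(n,m)$.
\end{proof}

For $t \in \{q,qa,qc\}$, we obtain $B_t(n,m) \subseteq M_n \otimes M_m$ from $UC_t(n,m)$ by keeping only the coordinates $X_{(i,j),(k,\ell)}$ that belong to the pairs $(U_{ij},V_{k\ell})$. Thus $B_{qa}(n,m)=\overline{B_q(n,m)}$. For $t \in \{qa,qc\}$, the set $B_t(n,m)$ is bounded, convex and invariant under unimodular scalars. It also spans $M_n \otimes M_m$, since it contains the tensor products of scalar unitaries. Its Minkowski functional is therefore a norm $\|\cdot\|_t$. This is the norm considered in \cite{HP}, and the resulting normed space is written $M_n \otimes_t M_m$.

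We will need the following classical theorem.

\begin{mythe}
\emph{(Tomita; see \cite[Section 2.5.2, Theorem 2.5.14]{BR})}
\label{tomita}
Let $\psi$ be a cyclic and separating vector for a von Neumann algebra $\cM \subseteq \cB(\cH)$. There are a conjugate-linear isometric involution $J$ and a self-adjoint operator $L$ on $\cH$ such that $J\psi=\psi$, $L\psi=0$, and
$$Jx^*J\psi=e^{L/2}x\psi, \qquad J\cM J=\cM', \qquad e^{itL}\cM' e^{-itL}=\cM'$$
for all $x \in \cM$ and $t \in \bR$.
\end{mythe}

Here $L$ is the logarithm of the modular operator: the closure of $x\psi \mapsto x^*\psi$ has polar decomposition $Je^{L/2}$.

\section{Tracial Correlations}

Lemma \ref{matrixform} suggests the following definition. A \textbf{tracial correlation} is an array
$$(\sigma(ahb^*h))_{a \in \fB_n(A),\, b \in \fB_m(B)},$$
where $\sigma$ is a tracial state on a separable unital $C^*$-algebra $\cN$, the matrices $A \in M_n(\cN)$ and $B \in M_m(\cN)$ are contractions, and $h \in \cN$ is positive with $\sigma(h^2)=1$.

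\begin{pro}
\label{tracial}
Every element of $UC_{qc}(n,m)$ is a limit of tracial correlations.
\end{pro}

\begin{proof}
Take a commuting model $(U,V,\psi)$ on $\cH$, which we may assume is separable. Let $\cM$ be the von Neumann algebra generated by the entries of $U$, so that the entries of $V$ lie in $\cM'$.

\emph{Step 1: making $\psi$ cyclic and separating.}
Let $e \in \cM$ and $e' \in \cM'$ be the projections onto $\overline{\cM'\psi}$ and $\overline{\cM\psi}$. On $ee'\cH$, the compressions of $x \in \cM$ and $y \in \cM'$ act as $exe$ and $e'ye'$. They commute, and
$$\la (exe)(e'ye')\psi,\psi \ra=\la e'y\psi,ex^*\psi \ra=\la ey\psi,e'x^*\psi \ra=\la xy\psi,\psi \ra.$$
Moreover, $e\cM\psi$ and $e'\cM'\psi$ are both dense in $ee'\cH$. Replace $\cH$ by $ee'\cH$, the matrices $U,V$ by their compressions, and $\cM$ by the von Neumann algebra generated by its compression. Now $U \in M_n(\cM)$ and $V \in M_m(\cM')$ are contractions with the original correlation, and $\psi$ is cyclic for $\cM$ and for $\cM'$. Let $J$ and $L$ be as in Theorem \ref{tomita}.

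\emph{Step 2: two commuting families on $L^2(\bR,\cH)$.}
Operators on $\cH$ act pointwise on $L^2(\bR,\cH)$. For a bounded Borel function $f$ on $\bR$, put
$$(f_A\zeta)(s)=f(s+L)\zeta(s), \qquad (f_B\zeta)(s)=f(s)\zeta(s).$$
Let $W$ be translation by $L$. That is, if $\cH=L^2(\Omega)$ and $L$ is multiplication by $\lambda(z)$, then $(W\zeta)(s,z)=\zeta(s+\lambda(z),z)$. The operator $W$ is unitary, and $Wf_BW^*=f_A$. We claim that
\begin{equation}
\label{commute}
\cM \cup \{f_A\}_f \quad \text{commutes with} \quad W\cM'W^* \cup \{f_B\}_f.
\end{equation}
Clearly $f_B$ commutes with the first family. It also commutes with $\cM'$, so $f_A$ commutes with $W\cM'W^*$. Finally, the Fourier transform in $s$ fixes $\cM$ and turns $W$ into multiplication by $e^{itL}$. For $y \in \cM'$ it therefore turns $WyW^*$ into multiplication by $e^{itL}ye^{-itL} \in \cM'$, which commutes with $\cM$. This proves \eqref{commute}.

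Fix $T>0$, let $\chi$ be the indicator function of $[0,T]$, and define
$$\alpha(x)=\chi_A\, x\, \chi_A \quad (x \in \cM), \qquad \beta(y)=\chi_B\, WyW^*\, \chi_B \quad (y \in \cM').$$
Suppose that $f$ vanishes outside $[0,T]$, and let $\zeta(s)=f(s)\psi$. Since $L\psi=0$, the vector $\zeta$ is fixed by $\chi_A$, $\chi_B$ and $W$. Hence
\begin{equation}
\label{action}
(\alpha(x)\zeta)(s)=f(s)\chi(s+L)x\psi, \qquad (\beta(y)\zeta)(s)=\chi(s)f(s+L)y\psi.
\end{equation}

\emph{Step 3: the trace.}
Consider the unit vectors
$$\xi(s)=c\,e^{-s/2}\chi(s)\psi, \qquad \eta(s)=T^{-1/2}\chi(s)\psi,$$
where $c=(1-e^{-T})^{-1/2}$. Put $g(s)=c^{-1}T^{-1/2}e^{s/2}\chi(s)$ and $h=g_A$. Then $h \geq 0$ and $h\xi=g_B\xi=\eta$. The identity $Jx^*J\psi=e^{L/2}x\psi$ and \eqref{action} give
\begin{equation}
\label{mirror}
\alpha(x)\xi=\beta(Jx^*J)\xi \qquad (x \in \cM),
\end{equation}
since both sides are the function $s \mapsto c\,e^{-s/2}\chi(s)\chi(s+L)x\psi$.

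Let $\cN$ be the $C^*$-algebra generated by $h$ and $\alpha(\cM)$. Its unit is $\chi_A$, and $\sigma=\la \,\cdot\, \xi,\xi \ra$ is a state on it with $\sigma(h^2)=1$. Let $a$ be either $h$ or $\alpha(x)$ with $x=x^*$, and let $a'$ be $g_B$ or $\beta(JxJ)$, respectively. Then $a'$ is self-adjoint, it commutes with $\cN$ by \eqref{commute}, and $a'\xi=a\xi$. So for every $b \in \cN$,
$$\sigma(ba)=\la ba'\xi,\xi \ra=\la b\xi,a'\xi \ra=\la b\xi,a\xi \ra=\sigma(ab).$$
These elements $a$ generate $\cN$, so $\sigma$ is a trace.

\emph{Step 4: the correlation.}
The matrices $A=(\alpha(U_{ij}))$ and $B=(\alpha(JV_{k\ell}J))$ are contractions over $\cN$. Their entries, together with $h$, generate a separable unital subalgebra, so they define a tracial correlation. Its coordinate corresponding to $x \in \fB_n(U)$ and $y \in \fB_m(V)$ is $\sigma(ahb^*h)$, where $a=\alpha(x)$ and $b=\alpha(JyJ)$. By \eqref{mirror}, $b^*\xi=\beta(y)\xi$. Using \eqref{commute} and then \eqref{action}, we obtain
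\begin{align*}
\sigma(ahb^*h)&=\la hah\,\beta(y)\xi,\xi \ra=\la \beta(y)\eta,\alpha(x^*)\eta \ra \\
&=\frac1T \int_0^T \la \chi(s+L)y\psi,x^*\psi \ra \, ds
=\Big\la \Big(1-\frac{|L|}{T}\Big)_+ y\psi,\,x^*\psi \Big\ra.
\end{align*}
As $T \to \infty$, this tends to $\la xy\psi,\psi \ra$ by the spectral theorem.
\end{proof}

\begin{cor}
\label{forward}
A positive answer to Connes' embedding problem implies that $UC_{qa}(n,m)=UC_{qc}(n,m)$ for all $n,m \geq 2$.
\end{cor}

\begin{proof}
By Lemma \ref{closure} and Proposition \ref{tracial}, it is enough to show that every tracial correlation lies in $\overline{UC_q(n,m)}$. The GNS closure of $(\cN,\sigma)$ is a tracial von Neumann algebra with separable predual. By hypothesis, we may therefore assume that $h$ and the entries of $A$ and $B$ lie in $\cR^{\omega}$, with $\sigma=\tau$.

Contractions lift through quotient maps of $C^*$-algebras. So we can represent $A$ and $B$ by sequences of contractions $A^{(\nu)} \in M_n(\cR)$ and $B^{(\nu)} \in M_m(\cR)$, and $h$ by a bounded sequence $h_{\nu}$. The algebra $\cR$ is generated by an increasing sequence of matrix algebras, and the trace-preserving conditional expectations onto them converge to the identity pointwise in the trace $2$-norm. Applying a sufficiently late one for each $\nu$, we may assume that $h_{\nu}$ and the entries of $A^{(\nu)}$ and $B^{(\nu)}$ lie in a single matrix algebra. Since $\lim_{\omega}\tau(h_{\nu}^*h_{\nu})=1$, the given correlation is the limit along $\omega$ of the arrays
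$$\left( \frac{\tau(ah_{\nu}b^*h_{\nu}^*)}{\tau(h_{\nu}^*h_{\nu})} \right)_{a \in \fB_n(A^{(\nu)}),\, b \in \fB_m(B^{(\nu)})}.$$
These belong to $UC_q(n,m)$ by Lemma \ref{matrixform}.
\end{proof}

\section{Connes' Embedding Problem}

For the converse, we first show that the matrix $h$ can be removed when the two parties are perfectly correlated.

\begin{lem}
\label{rounding}
Let $X \in B_{qa}(n,n)$ satisfy $\sum_{i,j} X_{(i,j),(i,j)}=n$, and let $\ee>0$. There are contractions $A,B \in M_n(\cR)$ such that
$$|\tau(A_{ij}B_{k\ell}^*)-X_{(i,j),(k,\ell)}|<\ee \qquad \text{for all } i,j,k,\ell.$$
\end{lem}

\begin{proof}
Take $\delta>0$ with $\delta+2\sqrt{\delta}<\ee$. Lemmas \ref{matrixform} and \ref{closure} give contractions $(a_{ij}),(b_{k\ell}) \in M_n(M_d)$ and $h=\diag(\lambda_1,\dots,\lambda_d)$, with $\lambda_1 \geq \dots \geq \lambda_d \geq 0$ and $\|h\|_2=1$, such that
$$\sum_{i,j,k,\ell} |\Tr(a_{ij}hb_{k\ell}^*h)-X_{(i,j),(k,\ell)}|<\delta.$$
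For $x,y \in M_d$ we have $\Tr(xhy^*h)=\sum_{r,s} \lambda_r\lambda_s x_{rs}\overline{y_{rs}}$. Since $2\re(x_{rs}\overline{y_{rs}}) \leq |x_{rs}|^2+|y_{rs}|^2$, it follows that
\begin{align*}
\|hx-xh\|_2^2 &\leq \sum_{r,s} (\lambda_r-\lambda_s)^2(|x_{rs}|^2+|y_{rs}|^2) \\
&\leq \|hx\|_2^2+\|xh\|_2^2+\|hy\|_2^2+\|yh\|_2^2-4\re \Tr(xhy^*h).
\end{align*}
Sum this over $(x,y)=(a_{ij},b_{ij})$. Each of the four squared norms contributes at most $\|I_n \otimes h\|_2^2=n$, so
\begin{equation}
\label{commutator}
\sum_{i,j} \|ha_{ij}-a_{ij}h\|_2^2 \leq 4n-4(n-\delta)=4\delta.
\end{equation}

Put $\lambda_{d+1}=0$. The numbers $t(\lambda_t^2-\lambda_{t+1}^2)$, for $1 \leq t \leq d$, are non-negative and have sum $1$. Choose orthogonal projections in $\cR$ with these traces, and a unital copy of $M_t$ under the $t$-th projection whenever it is non-zero. Let $\theta:M_d \to \cR$ send $x$ to the direct sum of its upper left $t \times t$ corners, placed in these copies. Then $\theta$ is unital and completely positive, and
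$$\tau(\theta(x)\theta(y)^*)=\sum_{t} (\lambda_t^2-\lambda_{t+1}^2) \sum_{r,s \leq t} x_{rs}\overline{y_{rs}}=\sum_{r,s} \min(\lambda_r,\lambda_s)^2 x_{rs}\overline{y_{rs}}.$$
Now $0 \leq \lambda_r\lambda_s-\min(\lambda_r,\lambda_s)^2 \leq \lambda_r|\lambda_r-\lambda_s|$, so the Cauchy--Schwarz inequality gives
$$|\Tr(xhy^*h)-\tau(\theta(x)\theta(y)^*)| \leq \|hx-xh\|_2\,\|hy\|_2.$$
For $x=a_{ij}$ and $y=b_{k\ell}$, the right side is at most $2\sqrt{\delta}$ by \eqref{commutator}. Thus $A=(\theta(a_{ij}))$ and $B=(\theta(b_{k\ell}))$ are as required.
\end{proof}

\begin{pro}
\label{backward}
Suppose that $B_{qa}(n,n)=B_{qc}(n,n)$ for all even $n \geq 2$. Then every tracial von Neumann algebra $(\cM,\sigma)$ with separable predual has a trace-preserving embedding into $\cR^{\omega}$.
\end{pro}

\begin{proof}
Let $G$ be a countable group of unitaries generating $\cM$. Let $(u_{ij})_{i,j \in \bN}$ be a block diagonal matrix whose blocks run through the unitaries
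$$\frac{1}{\sqrt2}\begin{pmatrix} 1 & w \\ v & -vw \end{pmatrix}, \qquad v,w \in G,$$
with repetitions allowed. For even $n$, its upper left $n \times n$ corner is unitary. On $L^2(\cM,\sigma)$, let $U_{ij}$ be left multiplication by $u_{ij}$ and let $V_{k\ell}$ be right multiplication by $u_{k\ell}^*$. With the vector $1$, these form a commuting model. Hence
$$(\sigma(u_{ij}u_{k\ell}^*))_{i,j,k,\ell \leq n} \in B_{qc}(n,n)=B_{qa}(n,n),$$
and $\sum_{i,j \leq n} \sigma(u_{ij}u_{ij}^*)=n$. Apply Lemma \ref{rounding} with $n=2\nu$ and $\ee=1/\nu$, for each $\nu \in \bN$. For fixed $i,j$, the $(i,j)$ entries of the resulting matrices exist for all large $\nu$ and define elements $a_{ij},b_{ij} \in \cR^{\omega}$. These satisfy
$$\tau(a_{ij}b_{k\ell}^*)=\sigma(u_{ij}u_{k\ell}^*) \qquad (i,j,k,\ell \in \bN).$$

For even $n$, the corners $A=(a_{ij})_{i,j \leq n}$ and $B=(b_{ij})_{i,j \leq n}$ are contractions, and $AB^*$ has normalized trace $1$ in $M_n(\cR^{\omega})$. Equality in the Cauchy--Schwarz inequality forces $A=B$. Then the positive elements $1-AA^*$ and $1-A^*A$ have trace zero, so $A$ is unitary. In particular, $u_{ij} \mapsto a_{ij}$ preserves the trace inner products, and so it extends to a linear map $\varphi:\spn G \to \cR^{\omega}$ that preserves them. Since $\varphi(0)=0$, the unitaries $A$ are block diagonal. Therefore
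$$\frac{1}{\sqrt2}\begin{pmatrix} \varphi(1) & \varphi(w) \\ \varphi(v) & -\varphi(vw) \end{pmatrix} \quad \text{is unitary for all } v,w \in G.$$

The first row gives $\varphi(1)\varphi(1)^*+\varphi(w)\varphi(w)^*=2$. Taking $w=1$ first, we see that $\varphi(w)\varphi(w)^*=1$ for every $w \in G$. As $\cR^{\omega}$ is finite, each $\varphi(w)$ is unitary. Orthogonality of the columns gives $\varphi(1)^*\varphi(w)=\varphi(v)^*\varphi(vw)$, that is,
$$\varphi(vw)=\varphi(v)\varphi(1)^*\varphi(w).$$
Thus $\pi=\varphi(1)^*\varphi$ is a unital $*$-homomorphism on $\spn G$, and $\tau(\pi(w))=\tau(\varphi(w)\varphi(1)^*)=\sigma(w)$. By uniqueness of the GNS representation, $\pi$ extends to a normal trace-preserving embedding of $\cM$ into $\cR^{\omega}$.
\end{proof}

The theorem of Harris and Paulsen now follows.

\begin{mythe}
\label{main}
Each of these statements implies all the others.
\begin{enumerate}
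\item
The answer to Connes' embedding problem is positive.
\item
For all $n,m \geq 2$, $UC_{qa}(n,m)=UC_{qc}(n,m)$.
\item
For all $n,m \geq 2$, $B_{qa}(n,m)=B_{qc}(n,m)$.
\item
For all $n \geq 2$, $B_{qa}(n,n)=B_{qc}(n,n)$.
\item
For all $n \geq 2$, the identity map $M_n \otimes_{qa} M_n \to M_n \otimes_{qc} M_n$ is an isometry.
\end{enumerate}
\end{mythe}

\begin{proof}
Corollary \ref{forward} shows that (1) implies (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) are immediate from the definitions. If (5) holds and $X \in B_{qc}(n,n)$, then $\|X\|_{qa}=\|X\|_{qc} \leq 1$, and so $X$ lies in the closed convex set $B_{qa}(n,n)$. With Lemma \ref{closure}, this gives (4). Finally, (4) implies (1) by Proposition \ref{backward}.
\end{proof}

\end{document}
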